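\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\bIBF}{\mathbf{IBF}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\kalg}{k\text{-}\mathbf{alg}}
\DeclareMathOperator{\IBF}{IBF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
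\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant forms of twisted Chevalley algebras]{Invariant bilinear forms of twisted Chevalley algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant bilinear form, Chevalley algebra, twisted form, reduced Killing form, faithfully flat descent.}
\subjclass[2020]{Primary 17B45; Secondary 17B67, 14L15, 17C10.}

\begin{abstract}
Neher, Pianzola, Prelat and Sepp determined the invariant bilinear forms on twisted forms of $\g\ot R$ when $\g$ is a central simple Lie algebra in characteristic $0$. We solve this problem when $\g$ is the Lie algebra of a simple Chevalley group of any isogeny type and $R$ is any commutative ring. The twisted form need not be perfect and need not come from a group scheme. In particular, it satisfies their IBF-principle if and only if an explicit integer, equal to $1$ for all exceptional groups, is invertible in $R$. We also show that the automorphism invariance assumed in their descent theorem is necessary over a field, and we answer their question on separable Jordan algebras.
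\end{abstract}

\maketitle

\section{Introduction}

Affine and extended affine Lie algebras are built from centreless Lie algebras with the help of an invariant bilinear form. The centreless algebra is typically a twisted form $B$ of $\g\ot_kR$, where $R$ is a commutative algebra over the base ring $k$, while the bilinear form is only $k$-bilinear. Neher, Pianzola, Prelat and Sepp \cite{NPPS} studied all such forms at once through the target $\bIBF_k(B)$ of the universal invariant $k$-bilinear function. They say that $B$ satisfies the \emph{IBF-principle} if $\bIBF_R(B)\simeq R$. Their descent theorem \cite[Th.~5.4, Cor.~5.5]{NPPS} carries this principle from an algebra to its twisted forms, provided the bilinear form is invariant under the automorphism group functor. They deduce the principle for all twisted forms of $\g\ot_kR$ when $\g$ is a finite-dimensional central simple Lie algebra over a field of characteristic $0$ \cite[Th.~6.5]{NPPS}. They also observe that it fails for $\mathfrak{sl}_2(\ZZ)$.

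In this paper we remove all restrictions on the base. Let $\g$ be the Lie algebra of a simple Chevalley group scheme $G$ over $\ZZ$, of any isogeny type. Let $k\to R$ be any homomorphism of commutative rings, let $B$ be any twisted form of $\g\ot_\ZZ R$, and put $B\ab=B/[B,B]$. Our main result, Theorem~\ref{main}, gives a canonical exact sequence
\[
0\longrightarrow R\big/\tfrac md R[m]\longrightarrow \bIBF_k(B)\longrightarrow B\ab\ot_kB\ab\longrightarrow 0 ,
\]
where $R[m]$ is the $m$-torsion of $R$. It also shows that $B$ satisfies the IBF-principle exactly when $\nu\in R^\times$, and that the invariant $R$-bilinear forms of $B$ form a free module of rank $1$ exactly when $\nu$ is not a zero divisor in $R$. The integers $m,d,\nu$ depend only on $G$ and are listed in Table~\ref{tab}. The number $\nu$ is a positive power of $2$ for $\mathrm{Sp}_{2l}$ (including $\mathrm{SL}_2$), $\mathrm{SO}_n$ ($n\ge5$), $\mathrm{PSp}_{4l}$, $\mathrm{PSO}_{4l}$ and $\mathrm{HSpin}_{8l}$. It is $\gcd(m,n/m)$ for $\mathrm{SL}_n/\mu_m$ with $m>1$, and it is $1$ for every other group.

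The proof has three parts:
\begin{itemize}
\item A comparison of $\bIBF_k(B)$ with $\bIBF_R(B)$, valid for twisted forms of arbitrary algebras (\S\ref{sec:inv}). It is needed because $B$ is often not perfect.
\item The computation of $\bIBF_\ZZ(\g)$, which we carry out for all split reductive groups (\S\ref{sec:chev}).
\item An invariance theorem for all automorphisms of $\g\ot_\ZZ S$, for all rings $S$ (\S\ref{sec:aut}).
\end{itemize}
The last part is the main difficulty. The Killing form may vanish, and one cannot specialize from characteristic $0$ because $\bAut(\g)$ need not be flat over $\ZZ$. For instance, in characteristic $2$ the Lie algebra of type $\mathrm G_2$ has an automorphism group of type $\mathrm C_3$.

The form that replaces the Killing form is the well-known reduced Killing form \cite{SS,GN,GGN}, as suggested in \cite[Rem.~6.4]{NPPS}. The first part extends a theorem of Zusmanovich \cite{Zus} on untwisted current algebras. The closest work that we know to the third part is that of Steinberg \cite{St} and Kochetov and Yadav \cite{KY} over fields, and that of Alsaody and Desmet \cite{AD} on type $\mathrm E_8$ over rings containing $\frac16$. Remarks~\ref{rem:zus} and~\ref{rem:aut} give details.

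In \S\ref{sec:other} we turn to other algebras. We answer \cite[Question~6.18]{NPPS} on Jordan algebras affirmatively, and we prove a converse of the descent theorem of \cite{NPPS}. Graded forms are treated in \S\ref{sec:graded}. Statements of \cite{NPPS} are numbered as in the arXiv version.

\section{Invariant functions on twisted forms}\label{sec:inv}

Throughout, rings are commutative, associative and unital, $k$ is a ring, and $R\in\kalg$ means that $R$ is a ring over $k$. Algebras are not required to satisfy any identity. A ring written as a subscript of a module or a form denotes base change. Given a $k$-algebra $\fra$, an $R$-algebra $B$ is a \emph{twisted form} of $\fra_R$ if there are a faithfully flat $S/R$ and an isomorphism of $S$-algebras $\theta\colon B_S\to\fra_S$. We call $(S,\theta)$ a \emph{trivialization}. We do not assume that $R/k$ is flat.

\begin{definition}[Invariant functions, {\cite[\S3]{NPPS}}]
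Let $B$ be an $R$-algebra and $V$ a $k$-module. A $k$-bilinear map $\be\colon B\times B\to V$ is \emph{invariant} if $\be(ab,c)=\be(a,bc)=\be(b,ca)$ for all $a,b,c\in B$. Let $\bIBF_k(B)$ be the quotient of $B\ot_kB$ by the corresponding relations, and write $a*b$ for the class of $a\ot b$. We identify invariant $k$-bilinear maps with $k$-linear maps $\bIBF_k(B)\to V$. Those which factor through $\bIBF_R(B)$ are the \emph{$(R,k)$-bilinear} ones, that is, those with $\be(ra,b)=\be(a,rb)$ for $r\in R$.

The module of invariant $R$-bilinear forms is $\IBF_R(B)=\Hom_R(\bIBF_R(B),R)$. If $\be\in\IBF_R(B)$ is an isomorphism $\bIBF_R(B)\to R$, we say that $(B,\be)$, or just $B$, satisfies the \emph{IBF-principle}.
\end{definition}

By \cite[Prop.~4.3]{NPPS}, for every ring $S$ over $R$ the natural map
\begin{equation}\label{bc}
\bIBF_R(B)\ot_RS\longrightarrow\bIBF_S(B_S)
\end{equation}
is an isomorphism. An isomorphism of algebras and the map that it induces on $\bIBF$ will be denoted by the same letter.

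Let $B^2$ be the span of all products, and put $B\ab=B/B^2$. Let $K_k(B)\subset\bIBF_k(B)$ be the span of the elements $ab*c=a*bc$. Right exactness of the tensor product gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow K_k(B)\longrightarrow\bIBF_k(B)\xrightarrow{\ \pi\ }B\ab\ot_kB\ab\longrightarrow0 .
\end{equation}
Under \eqref{bc}, the image of $K_R(B)\ot_RS$ is $K_S(B_S)$.

\begin{theorem}[Change of base ring]\label{thm:k}
Let $\fra$ be any $k$-algebra and $B$ a twisted form of $\fra_R$. Then $K_k(B)\to K_R(B)$ is bijective. Consequently $\bIBF_k(B)$ is the fibre product of $\bIBF_R(B)$ and $B\ab\ot_kB\ab$ over $B\ab\ot_RB\ab$.
\end{theorem}

\begin{proof}
Surjectivity is clear. Put $C=B\ab$. The kernel of $\bIBF_k(B)\to\bIBF_R(B)$ is spanned by the elements $\Delta(x,r,y)=rx*y-x*ry$. We have
\[
r(ab)*c=a*(rb)c=a*b(rc)=ab*rc,\qquad ra*bc=a(rb)*c=a*r(bc).
\]
Hence $\Delta$ defines a $k$-linear map $C\ot_kR\ot_kC\to\bIBF_k(B)$. Consider the complex
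\begin{equation}\label{bar}
C\ot_kR\ot_kR\ot_kC\xrightarrow{\ \partial_2\ }C\ot_kR\ot_kC\xrightarrow{\ \partial_1\ }C\ot_kC
\end{equation}
with $\partial_1(x\ot r\ot y)=rx\ot y-x\ot ry$ and
\[
\partial_2(x\ot r\ot s\ot y)=rx\ot s\ot y-x\ot rs\ot y+x\ot r\ot sy .
\]
Then $\pi\Delta=\partial_1$ and $\Delta\partial_2=0$. If \eqref{bar} is exact, the image of $\Delta$ therefore meets $\ker\pi=K_k(B)$ trivially, which is the required injectivity.

Let $P_\bullet$ be the bar resolution of $C$, so that $P_j=R^{\ot_k(j+1)}\ot_kC$. The complex \eqref{bar} is the beginning of $C\ot_RP_\bullet$. The augmented complex $P_\bullet\to C$ has the $k$-linear contraction $x\mapsto1\ot x$. So $P_\bullet\ot_k\fra\ab$ is exact in positive degrees. If $(S,\theta)$ is a trivialization, then $C_S\simeq\fra\ab\ot_kS$, and hence
\[
S\ot_R(C\ot_RP_\bullet)\simeq S\ot_R(P_\bullet\ot_k\fra\ab).
\]
Since $S/R$ is faithfully flat, \eqref{bar} is exact. The last assertion follows by comparing the sequences \eqref{seq} for $k$ and for $R$.
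\end{proof}

\begin{rem}\label{rem:zus}
For perfect $B$ this is \cite[Rem.~3.4]{NPPS}. For symmetric forms on an untwisted Lie algebra $\fra\ot_kR$ over a field of characteristic $\ne2$, the corresponding statement is \cite[Th.~4.1]{Zus}. The symmetric analogue of \eqref{seq} also appears there.
\end{rem}

\section{The module $\bIBF$ of a Chevalley algebra}\label{sec:chev}

In this section $G$ is a split reductive group scheme over $\ZZ$ with root datum $(X,\Phi,Y,\Phi^\vee)$ and Weyl group $W$. We write $Q\subset X$ and $Q^\vee\subset Y$ for the root and coroot lattices. The Lie algebra of $G$ is $\g=Y\oplus\bigoplus_{\al\in\Phi}\ZZ e_\al$, where $Y$ is abelian and
\[
[h,e_\al]=\al(h)e_\al,\qquad[e_\al,e_{-\al}]=\al^\vee,\qquad[e_\al,e_\be]=N_{\al\be}e_{\al+\be}\quad(\al+\be\in\Phi).
\]
Here $|N_{\al\be}|$ is the least $j>0$ with $\be-j\al\notin\Phi$, and the other brackets of root vectors vanish \cite[XXIII, \S6]{SGA3}.

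Let $\Phi_i$, $i\in I$, be the irreducible components of $\Phi$. A root is \emph{long} if it has maximal length in its component. We let $r_\al\in\{1,2,3\}$ be the squared length of a long root of that component divided by the squared length of $\al$. \emph{Type $\mathrm C$ always includes $\mathrm C_1=\mathrm A_1$ and $\mathrm C_2=\mathrm B_2$.} We use the following standard facts \cite[Ch.~VI]{Bou}.
\begin{itemize}
\item[(R1)] A root takes only even values on $Q^\vee$ if and only if it is long in a component of type $\mathrm C$. If such a root is a sum $\al+\be$ of two roots, then $N_{\al\be}=\pm2$.
\item[(R2)] The long roots of $\Phi_i$ form one $W$-orbit, and their coroots span $\ZZ\Phi_i^\vee$.
\item[(R3)] Let $\al$ be long and $\be\in\Phi$. Then $|\be(\al^\vee)|\le2$. Moreover $\al+\be\in\Phi$ if and only if $\be(\al^\vee)=-1$, and then $N_{\al\be}=\pm1$.
\end{itemize}

Choose a long root $\la_i\in\Phi_i$. Define $c_i\in\{1,2\}$ by $\la_i(Y)=c_i\ZZ$, and put
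\[
M=\bIBF_\ZZ(\g),\qquad\tau_i=c_i\,e_{\la_i}*e_{-\la_i}\in M .
\]
Let $\ka_i\colon M\to\QQ$ be the multiple of the Killing form of the $i$-th simple factor of $\g_\QQ$ for which $\ka_i(e_\al,e_{-\al})=r_\al$ when $\al\in\Phi_i$.

For every root $\al$ the group $\al(Y)$ is $\ZZ$ or $2\ZZ$. Thus (R1) implies
\begin{equation}\label{br}
[e_\al,e_\be]\in[Y,e_{\al+\be}]\qquad\text{whenever }\al+\be\in\Phi ,
\end{equation}
and therefore
\[
\g\ab=Y/Q^\vee\ \oplus\bigoplus_{\al\in\Phi\cap2X}(\ZZ/2)\,e_\al .
\]

\begin{theorem}\label{thm:Z}
The group $K_\ZZ(\g)$ is free with basis $(\tau_i)_{i\in I}$. For $h\in Y$ and $\al\in\Phi_i$,
\begin{equation}\label{hal}
h*\al^\vee=\al^\vee*h=\frac{r_\al\,\al(h)}{c_i}\,\tau_i .
\end{equation}
The forms $\ka_i$ induce a map $\g\ab\ot\g\ab\to\bigoplus_i\QQ/c_i\ZZ$, and $M$ is the fibre product of $\QQ^I$ and $\g\ab\ot\g\ab$ over $\bigoplus_i\QQ/c_i\ZZ$.
\end{theorem}

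\begin{proof}
The trilinear map $\omega(x,y,z)=[x,y]*z=x*[y,z]$ vanishes if $x=y$ or $y=z$, so it is alternating. Its values on homogeneous elements span $K_\ZZ(\g)$.

If two arguments lie in $Y$, the value is $0$. If $\al+\be\ne0$, then by \eqref{br} the bracket $[e_\al,e_\be]$ is either $0$ or $[h',e_{\al+\be}]$ for some $h'\in Y$. In the second case
\[
\omega(e_\al,e_\be,z)=\omega(h',e_{\al+\be},z)\qquad(z\in\g).
\]
Taking $z=h\in Y$ shows that $\omega(h,e_\al,e_\be)=0$ unless $\be=-\al$. Among any three roots there are two with nonzero sum. So the same formula reduces a value on three root vectors to a value with one argument in $Y$. It follows that $K_\ZZ(\g)$ is spanned by the elements
\begin{equation}\label{tal}
\omega(h,e_\al,e_{-\al})=h*\al^\vee=\al^\vee*h=\al(h)\,t_\al,\qquad\text{where }t_\al=e_\al*e_{-\al}.
\end{equation}

For $h,h'\in Y$ and the reflection $s_\al$, formula \eqref{tal} gives
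\[
s_\al h*s_\al h'=h*h'-2\al(h)\al(h')t_\al+\al(h)\al(h')\,\al^\vee*\al^\vee=h*h' .
\]
So $*$ is $W$-invariant on $Y\times Y$. By (R2), $K_\ZZ(\g)$ is the sum of the groups $Y*\la_i^\vee=\ZZ\tau_i$. Since $\ka_j(\tau_i)=c_i\de_{ij}$, the map $(\ka_j)_{j\in I}$ sends $K_\ZZ(\g)$ isomorphically onto $\bigoplus_ic_i\ZZ$. This proves the first assertion. Applying the $\ka_j$ to \eqref{tal} proves \eqref{hal}, and the last assertion follows from \eqref{seq}.
\end{proof}

In particular, $\tau_i$ does not depend on the choice of $\la_i$. For any ring $S$ we identify $M_S$ with $\bIBF_S(\g_S)$, so that $K_S(\g_S)=\sum_iS\tau_i$.

\begin{lemma}\label{lem:inner}
Let $G_{\rm ad}$ be the adjoint group of $G$. For every ring $S$, the group $G_{\rm ad}(S)$ fixes $\tau_i\in M_S$. It also preserves the base change to $S$ of any $\ZZ$-valued multiple of $\ka_i$.
\end{lemma}

\begin{proof}
It suffices to treat the universal point, for which $S=\ZZ[G_{\rm ad}]$ is torsion free. This point preserves the $\ka_j$, as one sees over $S\ot\QQ$. It stabilizes $K_S(\g_S)$, on which the map $(\ka_j)_{j}$ with values in $(S\ot\QQ)^I$ is injective.
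\end{proof}

\begin{definition}[The numbers $m$, $d$, $\nu$]\label{def:num}
Suppose that $G$ is \emph{simple}, by which we mean that it is semisimple and $\Phi$ is irreducible. We drop the index $i$. Then $c=2$ if $G=\mathrm{Sp}_{2l}$, $l\ge1$, and $c=1$ otherwise. The group $\g\ab$ is finite. Let $m$ be its exponent, and define $d$ and $\nu$ by
\[
\ka(M)=\tfrac cd\,\ZZ\quad(d>0),\qquad\nu=|\g\ab\ot\g\ab|/d .
\]
The \emph{reduced Killing form} is $\ga=\frac dc\,\ka$. It maps $M$ onto $\ZZ$, and $\ga(\tau)=d$.
\end{definition}

\begin{table}[ht]
\small
\begin{tabular}{l|c|c|c|c}
$G$&$\g\ab$&$\ka(y,y)$&$d$&$\nu$\\ \hline
simply connected, not type $\mathrm C$&$0$&&$1$&$1$\\
$\mathrm{Sp}_{2l}$, $l\ge1$&$(\ZZ/2)^{2l}$&&$2$&$2^{4l^2-1}$\\
$\mathrm{SL}_n/\mu_m$, $1<m\mid n$&$\ZZ/m$&$n(n-1)/m^2$&$m/\nu$&$\gcd(m,n/m)$\\
$\mathrm{SO}_n$, $n\ge7$&$\ZZ/2$&$1$&$1$&$2$\\
$\mathrm{PSp}_{2l}$, $\mathrm{HSpin}_{4l}$, $l\ge3$ odd&$\ZZ/2$&$l/2$&$2$&$1$\\
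$\mathrm{PSp}_{2l}$, $\mathrm{HSpin}_{4l}$, $l\ge2$ even&$\ZZ/2$&$l/2$&$1$&$2$\\
$\mathrm{PSO}_{2l}$, $l\ge5$ odd&$\ZZ/4$&$l/4$&$4$&$1$\\
$\mathrm{PSO}_{2l}$, $l\ge4$ even&$(\ZZ/2)^2$&&$2$&$8$\\
adjoint $\mathrm E_6$&$\ZZ/3$&$4/3$&$3$&$1$\\
adjoint $\mathrm E_7$&$\ZZ/2$&$3/2$&$2$&$1$
\end{tabular}
\medskip
\caption{The simple Chevalley groups.}\label{tab}
\end{table}

Table~\ref{tab} is obtained as follows. On $Y$, the form $\ka$ gives the short coroots squared length $2$. If $\g\ab=Y/Q^\vee$ is cyclic with generator $y$, then $d$ is the order of $\ka(y,y)$ in $\QQ/\ZZ$. We take $y=\frac nm\varpi_1^\vee$ in type $\mathrm A$ and a minuscule coweight in the other types, and read $\ka(y,y)$ from the plates of \cite{Bou}. For $\mathrm{Sp}_{2l}$, the form $\ka$ is the trace form of the natural representation, so $\ka(M)=\ZZ$. For $\mathrm{PSO}_{2l}$ with $l$ even, $Y$ is spanned by $\ZZ^l$ and $(\frac12,\dots,\frac12)$ with the usual scalar product, so $\ka(M)=\frac12\ZZ$.

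\begin{cor}\label{cor:split}
Let $G$ be simple and let $S$ be a ring.

{\rm(a)} The kernel $T$ of $\ga\colon M\to\ZZ$ has order $\nu$, and $M\simeq\ZZ\oplus T$.

{\rm(b)} The annihilator of $\tau\in M_S$ is $\frac mdS[m]$, where $S[m]=\{s\in S:ms=0\}$.
\end{cor}

\begin{proof}
(a) Since $T\cap\ZZ\tau=0$, the group $T$ embeds in $M/\ZZ\tau=\g\ab\ot\g\ab$. The cokernel is $\ZZ/d$.

(b) By Table~\ref{tab}, $\g\ab\ot\g\ab$ is a free $\ZZ/m$-module. Lift a basis to $u_1,\dots,u_N\in M$. Then $M$ is presented by the generators $\tau,u_j$ and relations $mu_j=b_j\tau$ with $b_j\in\ZZ$. As $\ka(u_j)=cb_j/m$, we have $\gcd(m,b_1,\dots,b_N)=m/d$. By the presentation, $s\tau=0$ in $M_S$ if and only if $s=\sum_jb_js_j$ with all $s_j\in S[m]$.
\end{proof}

\section{Automorphism invariance}\label{sec:aut}

From now on $G$ is simple, unless stated otherwise. We will show that every automorphism of $\g_S$ fixes $\tau$. The three preparatory lemmas take place in the following setting:
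\begin{equation}\label{local}
\begin{cases}
S\text{ is an artinian local ring;}\\
\text{its residue field $F$ is algebraically closed of characteristic }p>0;\\
q\text{ is the characteristic of $S$, a power of }p;\\
f\in\Aut_S(\g_S).
\end{cases}
\end{equation}

The root grading induces a grading $\g=\bigoplus_{a\in X/pX}\g^a$. By (R1), $\g^0=Y$ unless $p=2$ and $G=\mathrm{Sp}_{2l}$. We call this the \emph{symplectic case}. In it, the natural module is an orthogonal sum of hyperbolic planes $V_1,\dots,V_l$, and $\g^0=\bigoplus_i\mathfrak{sl}(V_i)$. The other nonzero $\g^a$ are the $\g^0$-modules
\begin{equation}\label{Vij}
V_{ij}=\Hom(V_j,V_i)\quad(i<j),\qquad[x,\phi]=x_i\phi-\phi x_j\quad\text{for }x=(x_i)\in\g^0 .
\end{equation}

We say that $f$ is \emph{normalized} if it stabilizes $\g^0_S$ and permutes the nonzero $\g^a_S$. The first lemma adapts the classical proof of the conjugacy of Cartan subalgebras, cf.\ \cite[XIII, XIV]{SGA3}.

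\begin{lemma}\label{lem:conj}
There are $g,g'\in G(S)$ such that $\Ad(g')^{-1}\circ f\circ\Ad(g)$ is normalized.
\end{lemma}

\begin{proof}
For $x\in\g^0_F$, the map $\ad x$ has a single eigenvalue on each nonzero $\g^a_F$, and this eigenvalue is $0$ for $a=0$. This is clear if $\g^0=Y$. In the symplectic case it holds because a traceless $2\times2$ matrix in characteristic $2$ has a single eigenvalue.

View $\g_S$ and $\g_S^0$ as affine spaces over $S$. Let $U\subset\g^0_S$ be the open subscheme on which the characteristic polynomials of $\ad x$ on the different $\g^a_S$ have invertible pairwise resultants. A general element of $Y_F$ lies in $U(F)$, so $U$ is not empty. Consider
\[
\psi\colon G_S\times U\to\g_S,\qquad(g,x)\mapsto\Ad(g)x .
\]
For $x\in U(F)$ the map $\ad x$ is invertible on $\g^a_F$ for all $a\ne0$. So the differential of $\psi$ at $(1,x)$ has image $[\g_F,x]+\g^0_F=\g_F$. By equivariance the differential is surjective at all $F$-points. Source and target are smooth over $S$, so $\psi$ is smooth.

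The image $\Omega$ of $\psi_F$ is thus a dense open subset of $\g_F$. Choose $y\in\g_S$ such that both $y$ and $f(y)$ reduce to points of $\Omega$. By the infinitesimal lifting property, $y=\Ad(g)x$ and $f(y)=\Ad(g')x'$ with $g,g'\in G(S)$ and $x,x'\in U(S)$. Then $f'=\Ad(g')^{-1}f\Ad(g)$ maps $x$ to $x'$.

For $s\in S$ and $N$ large, $f'$ maps $\ker(\ad x-s)^N$ onto $\ker(\ad x'-s)^N$. The maximal ideal of $S$ is nilpotent. Hence, for both $x$ and $x'$, the nonzero modules among these kernels are exactly the nonzero $\g^a_S$, and $s=0$ gives $\g^0_S$.
\end{proof}

We say that the roots are \emph{separated} if $\Phi\to X/qX$ is injective. Equivalently, distinct roots define distinct linear forms on $Y_S$.

\begin{lemma}\label{lem:roots}
Exclude the symplectic case and suppose that $f$ is normalized.

{\rm(a)} There is a permutation $\si$ of $\Phi$ with $(\si\al)(fh)=\al(h)$ for all $\al\in\Phi$, $h\in Y_S$.

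{\rm(b)} Suppose that the roots are separated. If $\al+\be\in\Phi$ and $N_{\al\be}=\pm1$, then $\si(\al+\be)=\si\al+\si\be$. If $\Phi$ is not of type $\mathrm G_2$, then $\si$ extends to an automorphism of $Q$.

{\rm(c)} If the roots are not separated, then $q=2$ or $q=3$. In the latter case $\Phi$ has type $\mathrm G_2$ or $3$ divides $[X:Q]$.
\end{lemma}

\begin{proof}
(a) The map $f$ stabilizes $Y_S$ and $\bigoplus_\al Se_\al$. Write $f(e_\al)=\sum_\be f_{\be\al}e_\be$. From $[fh,fe_\al]=\al(h)fe_\al$ we get
\begin{equation}\label{coef}
f_{\be\al}\big(\be(fh)-\al(h)\big)=0\qquad(h\in Y_S).
\end{equation}
The matrix $(f_{\be\al})$ is invertible and $S$ is local, so some term in the expansion of its determinant is a unit. This gives a permutation $\si$ with $f_{\si\al,\al}\in S^\times$ for all $\al$. Now use \eqref{coef}.

(b) By (a) and separation, $\si(-\al)=-\si\al$. By \eqref{coef} and separation, $f_{\be\al}$ is a unit only if $\be=\si\al$. So the reduction of $f$ to $\g_F$ maps each $e_\al$ to a nonzero multiple of $e_{\si\al}$. Apply it to $[e_\al,e_\be]=\pm e_{\al+\be}$ and compare degrees in $X$. This proves the first claim.

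Now suppose that $\Phi\ne\mathrm G_2$, and take three roots with sum $0$. Two of them satisfy $N_{\al\be}=\pm1$. This follows from (R3) if one of the three is long. If all three are short, it holds because $|\be-\al|^2=3|\al|^2$, so that $\be-\al\notin\Phi$. Hence the images of the three roots under $\si$ have sum $0$. By induction on the height, $\si$ agrees on $\Phi$ with the endomorphism of $Q$ defined by its values on the simple roots. This endomorphism is surjective, hence bijective.

(c) Let $\al\ne\be$ be roots with $\al-\be\in qX$ and $|\al|\ge|\be|$. Then $q$ divides $(\al-\be)(\al^\vee)\in\{1,2,3,4\}$. If $q=4$, then $\be=-\al$ and $\al\in2X$, which is the symplectic case. Suppose that $q=3$ and $3\nmid[X:Q]$. Then $\al-\be=3\mu$ with $0\ne\mu\in Q$, and $|\mu|^2\le\frac49|\al|^2<\frac12|\al|^2$. No nonzero vector of $Q$ is shorter than a short root, so $\Phi$ has type $\mathrm G_2$.
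\end{proof}

\begin{lemma}\label{lem:symp}
In the symplectic case, a normalized $f$ fixes $\tau$.
\end{lemma}

\begin{proof}
Let $e,e'$ be the standard root vectors of $\mathfrak{sl}(V_1)$, so that $\tau=2\,e*e'$. Put $x=f(e)$ and $y=f(e')$, which lie in $\g^0_S$. By Corollary~\ref{cor:split}(b), the annihilator of $\tau$ is $S[2]$. As $\ga(\tau)=2$, the map $\ga$ is injective on the $f$-stable module $K_S(\g_S)=S\tau$. It therefore suffices to prove $2\ga(x,y)=2$, that is,
\[
\textstyle\sum_ia_i=2,\qquad\text{where }a_i=2\tr(x_iy_i).
\]
We may assume that $2\ne0$ in $S$.

Let $l=1$. In $\mathfrak{sl}_2$ one has the identity $[u,[v,w]]=2\ga(u,v)w-2\ga(u,w)v$. Applying $f$ to $[e,[e',e]]=2e$ gives $2\ga(x,y)x-2\ga(x,x)y=2x$. Since $x,y$ are part of a basis, $2\ga(x,y)=2$.

Let $l\ge2$. By \eqref{Vij}, for $u,v\in\g^0_S$ the trace of $\ad u\,\ad v$ on $(V_{ij})_S$ is $2\tr(u_iv_i)+2\tr(u_jv_j)$. Let $(V_{st})_S$ be the image of $(V_{12})_S$ under $f$. Comparing traces gives
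\[
a_s+a_t=2 .
\]
This settles the case $l=2$. If $l\ge3$, then $e$ annihilates $\binom{l-1}2$ of the modules $(V_{ij})_S$, and hence so does $x$. If $x$ annihilates $(V_{ij})_S$, then $x_i$ and $x_j$ are scalar matrices. Then $a_i=a_j=0$, because $y_i$ and $y_j$ are traceless. Any $\binom{l-1}2$ distinct pairs involve at least $l-1$ indices. So at most one $a_i$ is nonzero. As $a_s+a_t=2\ne0$, it is $a_s$ or $a_t$, and $\sum_ia_i=2$.
\end{proof}

\begin{theorem}[Automorphism invariance]\label{thm:aut}
Let $G$ be simple, let $S$ be any ring and let $f\in\Aut_S(\g_S)$.

{\rm(a)} The automorphism $f$ fixes $\tau\in M_S$.

{\rm(b)} If $\nu$ is not a zero divisor in $S$, then $f$ preserves $\ga_S$.
\end{theorem}

\begin{proof}
(I) \emph{Reductions.} In (b) we may replace $S$ by $S[1/\nu]$. Then $\ga\colon M_S\to S$ is an isomorphism, and the claim is that $f$ acts trivially on $M_S$.

Both $f$ and $f^{-1}$ are defined over a finitely generated subring, which in (b) we take to contain $1/\nu$. So we may assume that $S$ is finitely generated over $\ZZ$. By Krull's intersection theorem, an element of $M_S$ vanishes if it vanishes modulo every power of every maximal ideal. So we may assume that $S$ is a finite local ring. Passing to its strict henselization, which is faithfully flat, puts us in the setting \eqref{local}. By Lemmas~\ref{lem:inner} and~\ref{lem:conj} we may assume that $f$ is normalized.

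In the symplectic case, (a) is Lemma~\ref{lem:symp}, and (b) does not arise because $p\mid\nu$. We exclude this case and take $\si$ from Lemma~\ref{lem:roots}. If $p\nmid m$, then $M_S=S\tau$, so (b) follows from (a).

\smallskip
(II) \emph{Proof of {\rm(a)} when $\Phi$ is not of type $\mathrm C$.} Here $c=1$. We may assume that $\tau\ne0$ in $M_S$. Since $f$ stabilizes $S\tau$, we have $f\tau=\chi\tau$ with $\chi\in S$. Let $\al,\de\in\Phi$ and put $h=f^{-1}((\si\de)^\vee)$. Apply $f$ to the relation $h*\al^\vee=r_\al\al(h)\tau$ of \eqref{hal}. By Lemma~\ref{lem:roots}(a) we have $\al(h)=(\si\al)((\si\de)^\vee)$, and the left side becomes
\[
(\si\de)^\vee*f(\al^\vee)=r_{\si\de}\,(\si\de)(f\al^\vee)\,\tau=r_{\si\de}\,\de(\al^\vee)\,\tau .
\]
Fix $\de$ such that $\si\de$ is long. We obtain
\begin{equation}\label{key}
\de(\al^\vee)\,\tau=\chi\,r_\al\,(\si\al)\big((\si\de)^\vee\big)\,\tau\qquad\text{for all }\al\in\Phi .
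\end{equation}
By (R1) and (R2), $\de(\al^\vee)$ is odd for some long root $\al$. By (R3), after changing the sign of $\al$ if necessary, $\de(\al^\vee)=-1$. For this $\al$, equation \eqref{key} reads
\[
-\tau=\chi j\tau,\qquad j=(\si\al)\big((\si\de)^\vee\big)\in\ZZ .
\]
By Lemma~\ref{lem:roots}(c) there are three cases.
\begin{itemize}
\item The roots are separated. By (R3), $\al+\de$ is a root and $N_{\al\de}=\pm1$. So $\si\al+\si\de$ is a root by Lemma~\ref{lem:roots}(b). As $\si\de$ is long, (R3) gives $j=-1$. Hence $\chi\tau=\tau$.
\item $q=2$. Then $j$ is odd because $\tau\ne0$, and again $\chi\tau=\tau$.
\item $q=3$, and $\Phi=\mathrm G_2$ or $3\mid[X:Q]$. Then $\Phi$ has type $\mathrm G_2$, $\mathrm A$ or $\mathrm E_6$, so $r_\de\in\{1,3\}$. Taking $\al=\de$ in \eqref{key} gives $2\tau=2\chi r_\de\tau$. This forces $r_\de=1$ and $\chi\tau=\tau$.
\end{itemize}

\smallskip
(III) \emph{The remaining cases.} It remains to prove the following:
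\begin{itemize}
\item[(i)] if $p\mid m$ and $p\nmid\nu$, then $f$ acts trivially on $M_S$;
\item[(ii)] if $\Phi$ has type $\mathrm C$ and we are not in case (i), then $f\tau=\tau$.
\end{itemize}
In case (i), $G\ne\mathrm{Sp}_{2l}$, so $M$ is spanned by $Y*Y$ by \eqref{seq} and \eqref{tal}. Choose $z\in M$ with $\ga(z)=1$. Then $M_S=Sz$. In case (ii), Table~\ref{tab} shows that $p\nmid d$, and we put $z=\tau$. In both cases $z$ lies in the $\ZZ$-span of $Y*Y$, the integer $\ga(z)$ is a unit of $S$, and $fz=\chi z$ for some $\chi\in S^\times$. We must show that $\chi=1$.

By Table~\ref{tab}, $\Phi\neq\mathrm G_2$ in both cases. Moreover, either $p\nmid[X:Q]$, or $p=2$ and $G=\mathrm{HSpin}_{4l}$ with $l$ odd. For the half-spin group, $\ga=2\ka$ is integral on the whole coweight lattice of $\mathrm D_{2l}$, which is the dual of $Q$. So we can always write
\[
\ga|_{Y\times Y}=\textstyle\sum_{i,j}b_{ij}\,\al_i\ot\al_j,\qquad b_{ij}\in\ZZ_{(p)},
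\]
where the $\al_i$ are the simple roots. By Lemma~\ref{lem:roots}(a),
\begin{equation}\label{rat}
\ga(fh,fh')=\textstyle\sum_{i,j}b_{ij}\,(\si^{-1}\al_i)(h)\,(\si^{-1}\al_j)(h')\qquad(h,h'\in Y).
\end{equation}
Hence $\chi=\ga(fz)/\ga(z)$ lies in the prime ring $\ZZ/q$ of $S$. If $q=2$, this gives $\chi=1$. If $q\ne2$, the roots are separated by Lemma~\ref{lem:roots}(c), so $\si$ extends to an automorphism of $Q$. It fixes $\sum_{\al\in\Phi}\al\ot\al$, which is the restriction of the Killing form to $Y$. It therefore fixes the proportional tensor $\sum b_{ij}\al_i\ot\al_j$. Now \eqref{rat} gives $\ga(fz)=\ga(z)$, so $\chi=1$.
\end{proof}

\begin{rem}\label{rem:aut}
If $S$ has no $\ZZ$-torsion, the theorem follows at once from the invariance of the Killing form, which is the argument of \cite[\S6.1]{NPPS}. Part (b) for $\mathfrak{sl}_2$ with $2\in S^\times$ is in \cite[Ex.~6.3]{NPPS}. For $\mathrm E_8$ with $6\in S^\times$, see \cite[Prop.~3.16]{AD}. Over a field, the automorphisms of the classical simple Lie algebras were found in \cite{St}, and their automorphism group schemes are smooth by \cite[Th.~6.8]{KY}. This offers another approach for those algebras when $S$ contains a field. The proof above uses no description of $\bAut(\g)$, and it also covers rings such as $\ZZ/4$.
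\end{rem}

\section{Descent to twisted forms}\label{sec:main}

We can now prove the main result. The numbers $m,d,\nu$ are those of Definition~\ref{def:num} and Table~\ref{tab}.

\begin{theorem}\label{main}
Let $\g$ be the Lie algebra of a simple Chevalley group scheme over $\ZZ$. Let $k$ be any ring, let $R\in\kalg$, and let $B$ be any twisted form of the Lie algebra $\g_R$.

{\rm(a)} There is a unique $\tau_B\in\bIBF_R(B)$ which every trivialization maps to $\tau$. It generates $K_R(B)\simeq K_k(B)$ and gives an exact sequence
\[
0\longrightarrow R\big/\tfrac mdR[m]\longrightarrow\bIBF_k(B)\longrightarrow B\ab\ot_kB\ab\longrightarrow0 .
\]

{\rm(b)} The $R$-module $\IBF_R(B)$ is free of rank $1$ if and only if $\nu$ is not a zero divisor in $R$. In that case there is a unique $\ga_B\in\IBF_R(B)$ with $(\ga_B)_S=\ga_S\circ\theta$ for every trivialization $(S,\theta)$, and $\ga_B$ is a basis.

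{\rm(c)} The algebra $B$ satisfies the IBF-principle if and only if $\nu\in R^\times$. In that case every invariant $(R,k)$-bilinear map $B\times B\to V$ equals $\varphi\circ\ga_B$ for a unique $\varphi\in\Hom_k(R,V)$.
\end{theorem}

\begin{proof}
Put $N=\bIBF_R(B)$. By \eqref{bc}, a trivialization $(S,\theta)$ induces an isomorphism $\theta\colon N_S\to M_S$.

(a) Let $(S',\theta')$ be a second trivialization. Over $S\ot_RS'$ the two differ by an automorphism of $\g_{S\ot_RS'}$. By Theorem~\ref{thm:aut}(a), the elements $\theta^{-1}(\tau)$ and $\theta'^{-1}(\tau)$ have the same image in $N\ot_RS\ot_RS'$. For $(S',\theta')=(S,\theta)$ this is the descent condition, so $\theta^{-1}(\tau)=\tau_B\ot1$ for a unique $\tau_B\in N$. For general $(S',\theta')$ it shows that $\tau_B$ does not depend on the trivialization.

The submodules $R\tau_B$ and $K_R(B)$ of $N$ become equal over $S$, so they are equal. The annihilator of an element and the ideal $\frac mdR[m]$ both commute with flat base change. So the annihilator of $\tau_B$ is $\frac mdR[m]$ by Corollary~\ref{cor:split}(b). Now apply \eqref{seq} and Theorem~\ref{thm:k} with $\fra=\g_k$.

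(b) and (c). Suppose that $\nu$ is not a zero divisor in $R$. Then it is not one in the flat extension $S\ot_RS'$. The argument of (a), now with Theorem~\ref{thm:aut}(b), shows that $\ga_S\circ\theta$ descends to a map $\ga_B\colon N\to R$ which does not depend on the trivialization. By Corollary~\ref{cor:split}(a) and faithful flatness, $\ga_B$ is surjective and its kernel is killed by $\nu$. Every linear map $N\to R$ vanishes on this kernel, so $\ga_B$ is a basis of $\IBF_R(B)$. If $\nu\in R^\times$, then $\ga_B$ is an isomorphism, and the description of the $(R,k)$-bilinear maps follows.

For the converses, note that an $S$-module $S\oplus E$ is cyclic only if $E=0$. The module $N$ is finitely presented, since $N_S$ is. With $T$ as in Corollary~\ref{cor:split}, we therefore have
\[
\IBF_R(B)\ot_RS\simeq S\oplus\Hom_\ZZ(T,S),\qquad N_S\simeq S\oplus(T\ot_\ZZ S).
\]
If $\IBF_R(B)\simeq R$, then $\Hom_\ZZ(T,S)=0$. So $R\subset S$ has no $p$-torsion for any prime $p\mid\nu$. If $N\simeq R$, then $T\ot_\ZZ S=0$. Hence $T\ot_\ZZ R=0$, that is, $\nu\in R^\times$.
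\end{proof}

\begin{example}
(a) Let $G$ be simply connected and not of type $\mathrm C$. Then $\ga_B$ identifies $\bIBF_k(B)$ with $R$ for all $k$, $R$ and $B$. This includes $\mathrm E_8$ in characteristics $2$, $3$ and $5$, where the Killing form is zero. It also includes $\mathrm F_4$ in characteristic $2$ and $\mathrm G_2$ in characteristic $3$, where the Lie algebra is not simple.

(b) A finite-dimensional central simple Lie algebra over a field of characteristic $0$ is a twisted form of a Chevalley algebra. So the theorem contains the description of invariant forms in \cite[Th.~6.5(b)]{NPPS}.

(c) Every twisted form of $\mathfrak{pgl}_n(R)$ satisfies the IBF-principle. If $nk=0$, however, then $\bIBF_k(\mathfrak{pgl}_n(R))\simeq R\ot_kR$ by $x*y\mapsto\tr x\ot\tr y$. In general, then, part (a) of the theorem is needed to find all $k$-bilinear forms.
\end{example}

For groups that are not simple we have the following statement on the twisted forms which come from group schemes.

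\begin{cor}\label{cor:red}
Let $G$ be split reductive, let $\mathcal G$ be a reductive $R$-group scheme with the root datum of $G$, and put $B=\mathrm{Lie}(\mathcal G)$. Let $R'$ be the finite \'etale $R$-algebra obtained by twisting $R^I$ by the $\bAut(G)$-torsor of $\mathcal G$. There is an exact sequence
\[
R'\longrightarrow\bIBF_k(B)\longrightarrow B\ab\ot_kB\ab\longrightarrow0 .
\]
The first map is injective if $\mathrm{Tor}_1^\ZZ(\g\ab\ot\g\ab,R)=0$.
\end{cor}

\begin{proof}
The group $\bAut(G)$ is the semidirect product of $G_{\rm ad}$ and the constant group of pinned automorphisms \cite[XXIV, 1.3]{SGA3}. The first factor fixes the $\tau_i$ by Lemma~\ref{lem:inner}. The second permutes the $\ka_i$, and hence the $\tau_i$, as it permutes $I$. So if a faithfully flat $S/R$ splits $\mathcal G$, the surjection $S^I\to K_S(\g_S)$ descends to a surjection $R'\to K_R(B)$. By Theorem~\ref{thm:Z}, the kernel of the former is the image of $\mathrm{Tor}_1^\ZZ(\g\ab\ot\g\ab,R)\ot_RS$. Now apply Theorem~\ref{thm:k}.
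\end{proof}

\begin{rem}
Theorem~\ref{thm:aut}(a) does not extend to reductive groups. Let $G=\mathrm{GL}_2$, let $2S=0$ and let $u\in S^\times$. The linear map which fixes $E_{11}$ and $E_{21}$ and multiplies $E_{12}$ and the identity matrix by $u$ is an automorphism of $\mathfrak{gl}_2(S)$. It multiplies $\tau=E_{12}*E_{21}$ by $u$, and the trace form shows that $\tau$ has annihilator $0$.
\end{rem}

\section{Other classes of algebras}\label{sec:other}

We return to arbitrary algebras and examine two hypotheses made in \cite{NPPS}: the projectivity of $\bIBF_R(B)$ in \cite[Prop.~3.9]{NPPS}, and automorphism invariance in \cite[Cor.~5.5]{NPPS}. An algebra is \emph{central} if its centroid is the base ring.

\subsection{Jordan algebras}
The IBF-principle can be tested on the closed fibres.

\begin{prop}\label{prop:fibre}
Let $B$ be an $R$-algebra which is finitely generated as a module, and let $\be\in\IBF_R(B)$. Then $(B,\be)$ satisfies the IBF-principle if and only if $\be_{R/\frm}$ is a basis of $\IBF_{R/\frm}(B/\frm B)$ for every maximal ideal $\frm$. This holds if every $B/\frm B$ is central and every $\be_{R/\frm}$ is nonsingular.
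\end{prop}

\begin{proof}
By \eqref{bc}, the condition says that $\be\colon\bIBF_R(B)\to R$ is bijective modulo every $\frm$. It is thus necessary. If it holds, then $\be$ is surjective, so $\bIBF_R(B)\simeq R\oplus\ker\be$. The module $\ker\be$ is finitely generated and vanishes modulo every $\frm$. By Nakayama's lemma it is zero. The last assertion follows from \cite[Cor.~3.8]{NPPS}, by which a nonsingular invariant form on a central algebra is a basis of the module of invariant forms.
\end{proof}

Let $J$ be a central separable Jordan algebra over a ring $R$ containing $\frac12$. Thus $J$ is a finitely generated projective $R$-module, and its unital universal multiplication envelope is a separable associative algebra \cite{Bix}. The generic trace form $t_J$ is invariant and nonsingular \cite[Th.~6.17]{NPPS}. Question~6.18 of \cite{NPPS} asks whether $\bIBF_R(J)$ is projective.

\begin{cor}
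The pair $(J,t_J)$ satisfies the IBF-principle. In particular, $\bIBF_R(J)$ is free of rank $1$.
\end{cor}

\begin{proof}
The centroid of $J$ is the commutant in $\End_R(J)$ of the multiplication envelope. A separability idempotent of the envelope acts on $\End_R(J)$ as a projection onto this commutant, and it continues to do so after any base change. So the centroid commutes with base change, and every $J/\frm J$ is central. Now apply Proposition~\ref{prop:fibre}.
\end{proof}

\subsection{Necessity of automorphism invariance}
Suppose that a $k$-algebra $\fra$ and a form $\be$ satisfy the IBF-principle. By \eqref{bc}, each $f\in\Aut_S(\fra_S)$ acts on $\bIBF_S(\fra_S)\simeq S$ by a unit $\chi(f)$. This defines a character $\chi\colon\bAut(\fra)\to\mathbf G_m$, which is trivial if and only if $\be$ is $\bAut(\fra)$-invariant. If a twisted form $B$ is given by a cocycle $u$, then $\bIBF_R(B)$ is the invertible module given by $\chi(u)$ \cite[Cor.~4.4, Rem.~4.5]{NPPS}.

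\begin{prop}
Assume in addition that $k$ is a field and $\dim_k\fra<\infty$. The IBF-principle holds for all twisted forms of $\fra_R$, for all $R\in\kalg$, if and only if $\be$ is $\bAut(\fra)$-invariant.
\end{prop}

\begin{proof}
Sufficiency is \cite[Cor.~5.5]{NPPS}. For the converse, embed $H=\bAut(\fra)$ as a closed subgroup scheme of some $\mathrm{SL}_n$. The quotient $Z=\mathrm{SL}_n/H$ is quasi-projective. By Jouanolou's lemma \cite[Lemme~1.5]{Jou}, there is an affine scheme $\Spec R$ which is a torsor under a vector bundle on $Z$. Put
\[
\Spec S=\mathrm{SL}_n\times_Z\Spec R .
\]
This scheme is an $H$-torsor over $R$. It is also a torsor under a vector bundle on the affine variety $\mathrm{SL}_n$, hence is itself a vector bundle. So $S^\times=k[\mathrm{SL}_n]^\times=k^\times$.

We have $S\ot_RS\simeq S\ot_kk[H]$, and the cocycle $u$ of the torsor is the universal point of $H$. Let $B$ be the twisted form defined by $u$. If $\bIBF_R(B)\simeq R$, then $\chi(u)=s^{-1}\ot s$ for some $s\in S^\times=k^\times$. Thus $\chi(u)=1$, which means that $\chi$ is trivial.
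\end{proof}

The character can be nontrivial even for a unital commutative algebra which is central simple in characteristic $0$.

\begin{example}
Let $L$ be an invertible $R$-module, and put
\[
B=L^{-1}\oplus R\oplus L\oplus L^{2}.
\]
Define the product on $L^i\times L^j$ to be the canonical map to $L^{i+j}$ if $-1\le i+j\le2$, and zero otherwise. Zariski-locally, $B$ is a base change of the $\ZZ$-algebra $\fra$ with basis $v_{-1},v_0,v_1,v_2$ and truncated product $v_iv_j=v_{i+j}$.

The form $\be(v_i,v_j)=\de_{i+j,1}$ is nonsingular. It is invariant because $\be(v_iv_j,v_l)=\de_{i+j+l,1}$. The multiplications by $v_1$ and $v_{-1}$ are the two shift operators, and they generate the full matrix algebra. So $\fra$ is central simple over every field, and $(\fra,\be)$ satisfies the IBF-principle by Proposition~\ref{prop:fibre}. The $L$-component of the product of $B$ agrees locally with $\be$. It therefore induces an isomorphism $\bIBF_R(B)\simeq L$. Thus every invertible module over every ring occurs as $\bIBF_R(B)$ for a twisted form of this one algebra.
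\end{example}

\section{Graded forms}\label{sec:graded}

Let $\Lambda$ be an abelian group and let $R=\bigoplus_{\la\in\Lambda}R^\la\in\kalg$ be graded. A \emph{graded $R$-algebra} is an $R$-algebra with an algebra grading $B=\bigoplus_\la B^\la$ such that $R^\la B^\mu\subset B^{\la+\mu}$. A $k$-bilinear form on $B$ is \emph{graded} if it vanishes on $B^\la\times B^\mu$ whenever $\la+\mu\ne0$. The following result extends \cite[Prop.~7.3(b)]{NPPS} to all characteristics. It does not require a graded trivialization.

\begin{cor}
In the setting of Theorem~{\rm\ref{main}}, suppose that $\nu\in R^\times$ and that $B$ is a graded $R$-algebra. Then $\ga_B(B^\la,B^\mu)\subset R^{\la+\mu}$. Let $\epsilon\colon R\to R^0$ be the projection. The map $\varphi\mapsto\varphi\circ\epsilon\circ\ga_B$ is a bijection from $\Hom_k(R^0,k)$ onto the graded invariant $(R,k)$-bilinear forms of $B$.
\end{cor}

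\begin{proof}
Let $\tilde R=R[\Lambda]$ be the group ring, with basis $(z^\mu)_{\mu\in\Lambda}$, and put $\tilde B=B\ot_R\tilde R$. The form $\ga_{\tilde B}$ is the base change of $\ga_B$. The rule $xz^\mu\mapsto xz^{\la+\mu}$, for $x$ of degree $\la$, defines a ring automorphism $\rho$ of $\tilde R$ and a $\rho$-semilinear automorphism $f$ of $\tilde B$. Composing a trivialization of $\tilde B$ over $\iota\colon\tilde R\to S$ with $f$ gives a trivialization over $\iota\circ\rho$. So Theorem~\ref{main}(b) yields $\ga_{\tilde B}(fx,fy)=\rho(\ga_{\tilde B}(x,y))$. For $x\in B^\la$ and $y\in B^\mu$ this reads $z^{\la+\mu}\ga_B(x,y)=\rho(\ga_B(x,y))$. Hence $\ga_B(x,y)\in R^{\la+\mu}$.

By Theorem~\ref{main}(c), each invariant $(R,k)$-bilinear form is $\psi\circ\ga_B$ for a unique $\psi\in\Hom_k(R,k)$. The values of $\ga_B$ span $R$, so $R^\la$ is spanned by its values on homogeneous pairs of total degree $\la$. Thus $\psi\circ\ga_B$ is graded if and only if $\psi$ vanishes on $R^\la$ for all $\la\ne0$.
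\end{proof}

Suppose, for instance, that $G$ is simply connected and not of type $\mathrm C$, and that $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ is graded with $R^0=k$, as for multiloop algebras. Then $B$ is perfect, and its graded invariant $k$-bilinear forms are exactly the scalar multiples of $\epsilon\circ\ga_B$. This holds over every base ring $k$.

\end{document}
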